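\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{asm}{Assumption}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Lf}{\mathbf{L}}
\newcommand{\Sf}{\mathbf{S}}
\newcommand{\Gf}{\mathbf{G}}
\newcommand{\Kf}{\mathbf{K}}
\newcommand{\Uf}{\mathbf{U}}
\newcommand{\uf}{\mathbf{u}}
\newcommand{\vf}{\mathbf{v}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\gf}{\mathbf{g}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

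\title[Stable blowup for strongly perturbed wave equations]
{A short proof of stable blowup for strongly perturbed wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donninger and Wallauch proved that ODE blowup for the radial focusing wave
equation in three dimensions remains stable when large lower order terms are
added to the equation. We give an elementary proof of their theorem, for all
powers $p>3$ and under weaker assumptions on the added terms. A single explicit
monotone energy replaces the spectral theory, and a single application of
Schauder's theorem produces the solution, its blowup time, and its phase.
\end{abstract}

\maketitle

\section{Introduction}
The simplest way for a nonlinear wave to become singular is to behave as if
there were no spatial variable. For the equation $\Box u=|u|^{p-1}u$, where
$\Box=\partial_t^2-\Delta_x$, this gives the \emph{ODE blowup}
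\[
u^T_\theta(t,x)=e^{i\theta}\kappa\,(T-t)^{-a},\qquad
a:=\frac{2}{p-1},\qquad \kappa:=\big(a(a+1)\big)^{\frac1{p-1}} .
\]
Donninger and Wallauch \cite{DonWal20} showed that this family also governs an
open set of radial blowup solutions of
\[
\Box u+F(t,x,u,\partial u)=|u|^{p-1}u,\qquad x\in\R^3,\quad p>3,
\]
where $F$ need not be small but is of lower order with respect to scaling.
Their proof computes the spectrum of the linearization with hypergeometric
functions, perturbs it in $\theta$, and converts resolvent bounds into decay by
the Gearhart--Pr\"uss--Greiner theorem. This is followed by a modulation ansatz
and three nested fixed point arguments. In this paper we prove their theorem
without any of these steps.

The idea is already visible at the linear level. Both the real and the
imaginary part of a linearized perturbation of $u^T_0$ satisfy an equation of
the form
\[
\Box w=\mu\,(T-t)^{-2}w .
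\]
The potential has the bad sign, but it does not depend on $x$. Differentiating
in $r=|x|$ therefore leaves it unchanged. At the same time, differentiation
annihilates the two symmetry modes, which are constant in space, and it creates
a centrifugal term $2/r^2$ of the good sign. For $p>3$ this term is strong
enough to give a coercive and monotone energy for $\partial_r w$ in the
backward lightcone. What is left of $w$ is its spatial mean, which solves an
ordinary differential equation. The nonlinear problem is then solved by
compactness, so that no difference estimates are needed at the level of
$H^2\times H^1$.

\subsection{Setup}
Fix $p>3$, so that $0<a<1$ and $ap=a+2$. We consider complex-valued radial
solutions of
\begin{equation}\label{eq:main}
\begin{cases}
\big(\partial_t^2-\partial_r^2-\frac2r\partial_r\big)u
+F(t,r,u,\partial_tu,\partial_ru)=|u|^{p-1}u,\\
u[T_0]=(f,g)
\end{cases}
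\end{equation}
in the cone $\Gamma^T_{T_0}:=\{(t,r):T_0<t<T,\ 0\le r\le T-t\}$. Here
$u[t]:=(u(t,\cdot),\partial_tu(t,\cdot))$, and we do not distinguish between a
radial function on a ball $\B^3_R$ and its profile.

\begin{asm}\label{asm:F}
There are $t_0,r_0,M>0$ and $q\in[1,p)$ such that
\[
F(t,r,u,v,w)=F_0(t,r,u)+F_1(t,r,u)v+F_2(t,r,u)w,
\]
where the functions $F_k:[1-t_0,1+t_0]\times[0,r_0]\times\C\to\C$ are
measurable in $t$, locally Lipschitz in $(r,u)$, and satisfy
\begin{equation}\label{eq:asm}
|F_k|+|\partial_rF_k|+(1+|u|)|\nabla_uF_k|\le M(1+|u|)^{q_k},
\qquad q_0=q,\quad q_1=q_2=1,
\end{equation}
for every $t$ and almost every $(r,u)$. The gradient $\nabla_u$ is taken in
$\C\simeq\R^2$.
\end{asm}

This is implied by \cite[Assumption 1.1]{DonWal20}, in which measurability in
$t$ is tacit. There, $F$ has the same form, $|F_k|\lesssim 1+|u|^{q_k}$, and
\[
|\partial_rF|\lesssim 1+|u|^q+|v|+|w|,\qquad
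|\nabla_uF|\lesssim 1+|u|^{q-1}+|v|+|w| .
\]
Taking $v=w=0$ gives \eqref{eq:asm} for $k=0$. Dividing by $|v|$ or $|w|$ and
sending that variable to infinity gives it for $k=1,2$. The Lipschitz-type
conditions on the derivatives of $F$ that are also imposed in \cite{DonWal20}
will not be used.

We can now state the theorem of Donninger and Wallauch. As in their paper,
solutions are mild solutions of class $H^2\times H^1$, see Definition
\ref{def:sol}.

\begin{thm}\label{thm:main}
Let $p>3$ and let $F$ satisfy Assumption \ref{asm:F}. There are constants
$\delta,C,\varepsilon,\omega>0$ and $c\ge1$ with the following property. Let
$T_0\in[1-\frac{3\delta}{c},1-\frac{2\delta}{c}]$ and
$R=\frac{3\delta}{c}+\frac{\delta}{c^2}$, and let $(f,g)$ be radial with
\[
\|(f,g)-u^1_0[T_0]\|_{H^2\times H^1(\B^3_R)}<\varepsilon .
\]
Then there are $T\in[1-\frac{\delta}{c^2},1+\frac{\delta}{c^2}]$,
$\theta\in(-Cp\delta,Cp\delta)$, and $C_0>0$ such that Eq.~\eqref{eq:main} has
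a unique solution $u:\Gamma^T_{T_0}\to\C$, and for all $t\in[T_0,T)$,
\begin{align*}
(T-t)^{a+\frac12}\|u[t]\|_{\dot H^2\times\dot H^1(\B^3_{T-t})}
&\le C_0(T-t)^\omega,\\
(T-t)^{a-\frac12}\|u[t]-u^T_\theta[t]\|_{\dot H^1\times L^2(\B^3_{T-t})}
&\le C_0(T-t)^\omega,\\
(T-t)^{a-\frac32}\|u(t,\cdot)-u^T_\theta(t,\cdot)\|_{L^2(\B^3_{T-t})}
&\le C_0(T-t)^\omega .
\end{align*}
\end{thm}

In our proof $c$ is any sufficiently large number, $\delta$ is any number that
is sufficiently small in terms of $c$, and $C$ and $\varepsilon$ are chosen
last. The phase satisfies $|\theta|\le\frac1{3c}$. For the rate, which we do
not optimize, we take throughout
\begin{equation}\label{eq:omega}
\omega:=\min\Big\{\frac{1-a}{4},\frac{a(p-q)}{2}\Big\}.
\end{equation}
Besides basic facts on Sobolev spaces, we use only the well-posedness of linear
wave equations and Schauder's theorem: a continuous map of a nonempty compact
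convex subset of a Banach space into itself has a fixed point
\cite[Theorem 11.1]{GilTru01}.

\subsection{Related results}
For subconformal powers, the blowup rate and the stability of ODE blowup were
obtained by Merle and Zaag \cite{MerZaa03,MerZaa15} with the help of a
nonlinear Lyapunov functional, which Hamza and Zaag \cite{HamZaa12} adapted to
perturbed equations. The spectral approach, which also reaches supercritical
powers, was developed by Donninger and Sch\"orkhuber
\cite{DonSch12,DonSch14,DonSch16} and is the basis of \cite{DonWal20}. From
these papers we keep the first-order formulation in similarity coordinates and
the Lyapunov--Perron correction of the data. The observation that $F$ gains a
positive power of $T-t$ under rescaling is taken from \cite{DonWal20}.

The closest later work is by Ostermann \cite{Ost24}, who treats $F=0$ in all
dimensions without symmetry. He avoids modulation by keeping the symmetry
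parameters constant and adjusting them all at once, and we adopt this idea. His
proof still uses hypergeometric functions and the Gearhart--Pr\"uss--Greiner
theorem, followed by a contraction and Brouwer's theorem. Solving for a
remainder and for parameters by Schauder's theorem is familiar from parabolic
gluing constructions, see e.g.~\cite{DelMusWei19}.

Higher energies with a boundary term on the lightcone were used for the
\emph{free} wave equation in \cite{DonSch16,Ost24}, and our energy is modeled
on them. The substitution that trades a potential $\mu(T-t)^{-2}$ for damping
is classical for the Euler--Poisson--Darboux equation. What appears to be new
is that such an energy can absorb the whole linearized potential, see Lemma
\ref{lem:energy}. Energy methods for ODE-type blowup at high regularity are due
to Speck \cite{Spe20}, for a class of quasilinear equations, and to Kadar and
Li \cite{KadLi26}, who control the entire blowup surface when $F=0$.

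\subsection{Preliminary transformations}
We only consider times $T_0<T$ in $[1-t_0,1+t_0]$ with
$T-T_0\le\min\{1,r_0\}$. Define $s$, $\tau$, $\rho$, and
$\Psi=(\psi_1,\psi_2)$ by
\begin{equation}\label{eq:sim}
s=T-t=(T-T_0)e^{-\tau},\qquad r=s\rho,\qquad
\Psi(\tau)(\rho)=\big(s^au(t,r),\,s^{a+1}\partial_tu(t,r)\big).
\end{equation}
With $N(\zeta):=|\zeta|^{p-1}\zeta$, Eq.~\eqref{eq:main} becomes
\begin{equation}\label{eq:Psi}
\partial_\tau\Psi=\Lf\Psi+\big(0,\,N(\psi_1)-W_T(\tau,\Psi)\big),
\end{equation}
where, for $\uf=(u_1,u_2)$,
\begin{align*}
\Lf\uf&:=\big(u_2-\rho u_1'-au_1,\ \Delta u_1-\rho u_2'-(a+1)u_2\big),\\
W_T(\tau,\uf)&:=s^{a+2}F\big(T-s,\,s\rho,\,s^{-a}u_1,\,s^{-a-1}u_2,\,
s^{-a-1}u_1'\big).
\end{align*}
The function $u^T_\theta$ turns into the constant $e^{i\theta}\Psi_*$, where
$\Psi_*:=(\kappa,a\kappa)$. We expand
\[
N(\kappa+\zeta)=N(\kappa)+\mu_1\Re\zeta+i\mu_0\Im\zeta+Q(\zeta),
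\qquad \mu_j:=(a+j)(a+j+1).
\]
Since $\mu_0=\kappa^{p-1}$ and $\mu_1=p\kappa^{p-1}$, the $C^2$ function $Q$
vanishes at $0$ together with its gradient. For a constant $\theta\in\R$, the
ansatz $\Psi=e^{i\theta}(\Psi_*+\Phi)$ shows that Eq.~\eqref{eq:Psi} is
equivalent to
\begin{equation}\label{eq:Phi}
\partial_\tau\Phi=\Lf_*\Phi+\Gf_{T,\theta}(\tau,\Phi),
\end{equation}
with
\begin{align*}
\Lf_*\uf&:=\Lf\uf+(0,\,\mu_1\Re u_1+i\mu_0\Im u_1),\\
\Gf_{T,\theta}(\tau,\uf)&:=\Big(0,\,
Q(u_1)-e^{-i\theta}W_T\big(\tau,e^{i\theta}(\Psi_*+\uf)\big)\Big).
\end{align*}
Note that $\Lf_*$ depends on neither $T$ nor $\theta$.

\section{Linear theory}
Let $\Hc$ and $\Ec$ be the spaces of complex-valued radial pairs in
$H^2\times H^1(\B^3_1)$ and $H^1\times L^2(\B^3_1)$, respectively, regarded as
real Hilbert spaces. We write $\|\cdot\|$ for the norm of $\Hc$ and
\begin{equation}\label{eq:semi}
[\uf]^2:=\|\uf\|^2_{\dot H^2\times\dot H^1(\B^3_1)}
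=4\pi\int_0^1\big(\rho^2|u_1''|^2+2|u_1'|^2+\rho^2|u_2'|^2\big)\,d\rho .
\end{equation}
The operators $\Lf$ and $\Lf_*$ are bounded from $\Hc$ to $\Ec$. Unless stated
otherwise, implicit constants depend only on $p$, $q$, and $M$.

\subsection{Semigroup theory}\label{sec:semigroup}
For $\mu\in\R$, the transformation \eqref{eq:sim} with $T_0=0$ and $T=1$
identifies the equation $\partial_\tau\Phi=\Lf\Phi+(0,\mu\phi_1)$ with
\begin{equation}\label{eq:lin}
\Box w=\mu(1-t)^{-2}w .
\end{equation}
On $[0,1)\times\R^3$, this linear wave equation is well-posed in
$H^k\times H^{k-1}$ for every integer $k\ge1$, and it has propagation speed one,
see e.g.~\cite[Chapter I]{Sog08}. We extend the data from $\B^3_1$ to $\R^3$,
solve, and restrict to the cone. This defines a strongly continuous semigroup
on $\Hc$ and on $\Ec$, and data that are smooth on the closed ball give
solutions that are smooth up to the boundary. We call this semigroup $\Sf$ if
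$\mu=0$ and $\Sf_j$ if $\mu=\mu_j$. The flow of $\Lf_*$ is then
\[
\Sf_*(\tau)\ff:=\Sf_1(\tau)\Re\ff+i\,\Sf_0(\tau)\Im\ff .
\]
By Duhamel's principle, for $\ff\in\Hc$ and
$\Gf\in L^1_{\mathrm{loc}}([0,\infty),\Hc)$ the function
$\Phi(\tau)=\Sf_*(\tau)\ff+\int_0^\tau\Sf_*(\tau-\sigma)\Gf(\sigma)\,d\sigma$
is the only element of $C([0,\infty),\Hc)$ that satisfies
\begin{equation}\label{eq:integrated}
\Phi(\tau)=\ff+\int_0^\tau\big(\Lf_*\Phi(\sigma)+\Gf(\sigma)\big)\,d\sigma
\quad\text{in }\Ec .
\end{equation}
The same holds with $(\Sf,\Lf)$ in place of $(\Sf_*,\Lf_*)$. In particular, the
Duhamel formulations of Eqs.~\eqref{eq:Psi} and \eqref{eq:Phi} are equivalent.

\begin{defi}\label{def:sol}
A function $u:\Gamma^T_{T_0}\to\C$ with $u[T_0]=(f,g)$ is a solution of
Eq.~\eqref{eq:main} if the function $\Psi$ from \eqref{eq:sim} lies in
$C([0,\infty),\Hc)$ and, for all $\tau\ge0$,
\[
\Psi(\tau)=\Sf(\tau)\Psi(0)+\int_0^\tau\Sf(\tau-\sigma)
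\big(0,\,N(\psi_1(\sigma))-W_T(\sigma,\Psi(\sigma))\big)\,d\sigma .
\]
\end{defi}

The integral exists in $\Hc$ by Lemmas \ref{lem:nonlin} and \ref{lem:T} below.

\subsection{A monotone energy}
The next lemma is the heart of the proof.

\begin{lem}\label{lem:energy}
Let $j\in\{0,1\}$ and let $\ff\in\Hc$ be real-valued and smooth on the closed
ball. Then $[\Sf_j(\tau)\ff]\le3e^{-\omega\tau}[\ff]$ for all $\tau\ge0$.
\end{lem}

\begin{proof}
Put $\beta:=a$ if $j=0$ and $\beta:=a+\frac12-\omega$ if $j=1$, and let
$m:=\mu_j-\beta(\beta+1)$. Then $m=0$ if $j=0$, while for $j=1$ we have
\[
m=a+\tfrac54+2(a+1)\omega-\omega^2\le a+\tfrac54+4\omega\le\tfrac94
\]
by \eqref{eq:omega}. So in both cases $0<\beta\le a+\frac12-\omega$ and
$0\le m\le\frac94$.

Let $w$ solve Eq.~\eqref{eq:lin} with $\mu=\mu_j$ and $w[0]=\ff$, and set
$s=1-t$. Differentiating the equation in $r$, we find that
$z:=s^\beta\partial_rw$ satisfies
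\[
r^2\Big(z_{tt}+\frac{2\beta}{s}z_t\Big)-(r^2z_r)_r
+\Big(2-\frac{mr^2}{s^2}\Big)z=0 .
\]
We multiply by $2z_t$. For $h:=r^2(z_t^2+z_r^2)+(2-mr^2/s^2)z^2$, this gives
\[
h_t=2(r^2z_tz_r)_r-\frac{4\beta}{s}r^2z_t^2-\frac{2m}{s^3}r^2z^2
\le2(r^2z_tz_r)_r .
\]
Now define
\[
E(t):=\int_0^sh(t,r)\,dr+\frac s2\,z(t,s)^2 .
\]
With all functions evaluated at $r=s$, we obtain
\begin{align*}
E'(t)&\le2s^2z_tz_r-h-\tfrac12z^2+sz(z_t-z_r)\\
&=-\big(s(z_t-z_r)-\tfrac12z\big)^2-\big(\tfrac94-m\big)z^2\le0 .
\end{align*}

Next, we compare $E$ with $D(t):=\int_0^s\big(r^2(z_t^2+z_r^2)+2z^2\big)\,dr$.
Writing the boundary term as $\frac1{2s^2}\int_0^s(r^3z^2)_r\,dr$ yields
\[
E-D=\int_0^s\frac{r^2}{s^2}\Big(\big(\tfrac32-m\big)z^2+rzz_r\Big)\,dr .
\]
Since $-\frac34\le\frac32-m\le\frac32$ and
$|rzz_r|\le\frac12r^2z_r^2+\frac12z^2$, it follows that $\frac38D\le E\le2D$.
Hence $D(t)\le\frac{16}3D(0)$. Finally, $s=e^{-\tau}$, and \eqref{eq:sim} and
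\eqref{eq:semi} give
\[
[\Sf_j(\tau)\ff]^2=4\pi s^{2a+1-2\beta}D(t)
\le\tfrac{16}{3}e^{-2\omega\tau}[\ff]^2 . \qedhere
\]
\end{proof}

\subsection{The linearized flow}
Phase shifts and time translations give rise to the constant pairs
\[
\gf_0:=i(1,a),\qquad \gf_1:=(1,a+1).
\]
They satisfy $\Lf_*\gf_j=j\gf_j$, so $\Sf_*(\tau)\gf_j=e^{j\tau}\gf_j$. They
are the only obstructions to decay.

\begin{prop}\label{prop:linear}
There are bounded real-linear functionals $\ell_0,\ell_1:\Hc\to\R$ with
$\ell_j(\gf_k)=\delta_{jk}$ such that
\[
\tilde\Sf(\tau)\ff:=\Sf_*(\tau)\ff-\sum_{j=0}^1e^{j\tau}\ell_j(\ff)\gf_j
\]
satisfies $\|\tilde\Sf(\tau)\ff\|\lesssim e^{-\omega\tau}\|\ff\|$ for all
$\ff\in\Hc$ and $\tau\ge0$.
\end{prop}

\begin{proof}
Let $\ff$ be real-valued and smooth, let $\Phi(\tau)=\Sf_j(\tau)\ff$, and
denote by $y(\tau)\in\R^2$ the mean of $\Phi(\tau)$ over $\B^3_1$. By
\eqref{eq:semi}, the seminorm $[\Phi]$ controls the $L^2(\B^3_1)$ norms of
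$\phi_1'$, $\Delta\phi_1$, and $\phi_2'$. Poincar\'e's inequality and Lemma
\ref{lem:energy} therefore give
$\|\Phi(\tau)-y(\tau)\|\lesssim e^{-\omega\tau}\|\ff\|$, and taking the mean of
the equation for $\Phi$ gives
\[
y'=\begin{pmatrix}-a&1\\ \mu_j&-a-1\end{pmatrix}y
+O\big(e^{-\omega\tau}\|\ff\|\big).
\]
The matrix has the eigenvalue $j$, with eigenvector $(1,a+j)$, and the
eigenvalue $-(2a+j+1)<-\omega$. The component of $y$ along the second
eigenvector is thus $O(e^{-\omega\tau}\|\ff\|)$. The coefficient $\alpha$ of
the first eigenvector satisfies
$(e^{-j\tau}\alpha)'=O(e^{-(j+\omega)\tau}\|\ff\|)$. Hence
$\lambda_j(\ff):=\lim_{\tau\to\infty}e^{-j\tau}\alpha(\tau)$ exists, it is
linear and bounded in $\ff$, and
\[
\big\|\Sf_j(\tau)\ff-e^{j\tau}\lambda_j(\ff)(1,a+j)\big\|
\lesssim e^{-\omega\tau}\|\ff\| .
\]
This extends by density to all real-valued $\ff\in\Hc$, and it forces
$\lambda_j((1,a+j))=1$. It remains to set $\ell_1(\ff):=\lambda_1(\Re\ff)$ and
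$\ell_0(\ff):=\lambda_0(\Im\ff)$.
\end{proof}

\section{Nonlinear theory}
We need the nonlinear terms to be small in $\Hc$, but we need their continuity
only in the weaker space $\Ec$.

\subsection{Estimates on the nonlinearity}

\begin{lem}\label{lem:nonlin}
Let $\Lambda>0$. For $\|\uf\|,\|\vf\|\le\Lambda$ and $\tau\ge0$ we have
\begin{gather}
\|Q(u_1)\|_{H^1}\lesssim\|\uf\|^2,\qquad
\|W_T(\tau,\uf)\|_{H^1}\lesssim(T-T_0)^{2\omega}e^{-2\omega\tau},
\label{eq:size}\\
\|N(u_1)-N(v_1)\|_{L^2}+\|W_T(\tau,\uf)-W_T(\tau,\vf)\|_{L^2}
\lesssim\|\uf-\vf\|_\Ec . \label{eq:lip}
\end{gather}
The norms are taken over $\B^3_1$, and the constants may depend on $\Lambda$.
\end{lem}

\begin{proof}
We use the embeddings $H^2\hookrightarrow L^\infty$ and
$H^1\hookrightarrow L^4$. By the first, $u_1$ and $v_1$ take values in a disc
that depends only on $\Lambda$. On this disc $N$ is Lipschitz,
$|Q(\zeta)|\lesssim|\zeta|^2$, and $|\nabla Q(\zeta)|\lesssim|\zeta|$. This
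proves the claims on $Q$ and $N$.

Next, $W:=W_T(\tau,\uf)$ equals
$H_0(\rho,u_1)+H_1(\rho,u_1)u_2+H_2(\rho,u_1)u_1'$, where
\[
H_0(\rho,\zeta)=s^{ap}F_0(T-s,s\rho,s^{-a}\zeta),\qquad
H_k(\rho,\zeta)=sF_k(T-s,s\rho,s^{-a}\zeta)\quad(k=1,2).
\]
Let $\rho\in[0,1]$ and let $\zeta$ lie in the disc. As $s\le1$, \eqref{eq:asm}
shows that the supremum and the Lipschitz constant of $H_k$ are
$O(s^{a(p-q)})$ for $k=0$ and $O(s^{1-a})$ for $k=1,2$. Both are
$O(s^{2\omega})$. Thus $W$ is locally absolutely continuous on $(0,1]$, and
almost everywhere
\begin{align*}
|W|+|W'|&\lesssim s^{2\omega}
\Big((1+|u_1'|)(1+|u_2|+|u_1'|)+|u_2'|+|u_1''|\Big),\\
|W-W_T(\tau,\vf)|&\lesssim
|u_1-v_1|(1+|u_2|+|u_1'|)+|u_2-v_2|+|u_1'-v_1'| .
\end{align*}
We take $L^2(\B^3_1)$ norms and put both factors of each product in $L^4$.
Since a point is removable for $H^1$ in three dimensions, the claims on $W_T$
follow.
\end{proof}

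\subsection{Dependence on the blowup time}

\begin{lem}\label{lem:T}
Let $\Psi\in C([0,\infty),\Ec)$ be bounded in $\Hc$. Then
$\tau\mapsto W_T(\tau,\Psi(\tau))$ is measurable with values in $H^1$. As an
element of $L^1_{\mathrm{loc}}([0,\infty),L^2)$, it depends continuously on $T$.
\end{lem}

\begin{proof}
Restrict $\tau$ to $[0,\tau_0]$ and $T$ to a compact set. Then $s$ is bounded
below, so the $F_k$ are evaluated only for $(r,u)$ in a fixed compact set $Z$.
If the $F_k$ are jointly continuous, then $W_T(\tau,\Psi(\tau))\in L^2$ is
jointly continuous in $(T,\tau)$. In general, $W_T$ is linear in
$(F_0,F_1,F_2)$, and since $d\tau=dt/s$,
\[
\int_0^{\tau_0}\|W_T(\tau,\Psi(\tau))\|_{L^2}\,d\tau
\le C'\sum_{k=0}^2\int_{1-t_0}^{1+t_0}\|F_k(t,\cdot)\|_{C(Z)}\,dt ,
\]
with $C'$ independent of $T$ and of the $F_k$. Continuous functions are dense
in $L^1_t\,C(Z)$, so measurability in $L^2$ and continuity in $T$ follow by
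approximation. Finally, a function that is measurable in $L^2$ and bounded in
$H^1$ is weakly measurable in the separable space $H^1$, hence measurable.
\end{proof}

The last sentence of the proof applies equally to the terms involving $N$ and
$Q$.

\section{Unstable subspaces}
We first remove the modes $\gf_0$ and $\gf_1$ by correcting the data. We then
find the solution together with parameters $T$ and $\theta$ for which the
correction is zero.

\subsection{The corrected evolution}
Let $\Y$ be the Hilbert space of measurable $\Gf:[0,\infty)\to\Hc$ with
$\|\Gf\|_\Y^2:=\int_0^\infty e^{3\omega\sigma}\|\Gf(\sigma)\|^2d\sigma<\infty$.
For $(\ff,\Gf)\in\Hc\times\Y$ we set
\begin{align*}
b_j(\ff,\Gf)&:=\ell_j(\ff)
+\int_0^\infty e^{-j\sigma}\ell_j(\Gf(\sigma))\,d\sigma,\\
\Kf(\ff,\Gf)(\tau)&:=\Sf_*(\tau)\Big(\ff-\sum_{j=0}^1b_j(\ff,\Gf)\gf_j\Big)
+\int_0^\tau\Sf_*(\tau-\sigma)\Gf(\sigma)\,d\sigma .
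\end{align*}
Both expressions are real-linear in $(\ff,\Gf)$.

\begin{lem}\label{lem:K}
For $j\in\{0,1\}$ and $\tau\ge0$ we have
\[
|b_j(\ff,\Gf)-\ell_j(\ff)|\lesssim\|\Gf\|_\Y,\qquad
\|\Kf(\ff,\Gf)(\tau)\|\lesssim e^{-\omega\tau}\big(\|\ff\|+\|\Gf\|_\Y\big).
\]
\end{lem}

\begin{proof}
By Cauchy--Schwarz,
$\int_0^\infty e^{\omega\sigma}\|\Gf(\sigma)\|\,d\sigma\lesssim\|\Gf\|_\Y$,
which gives the first bound. The second then follows from Proposition
\ref{prop:linear}, because
\[
\Kf(\ff,\Gf)(\tau)=\tilde\Sf(\tau)\ff
+\int_0^\tau\tilde\Sf(\tau-\sigma)\Gf(\sigma)\,d\sigma
-\sum_{j=0}^1\gf_j\int_\tau^\infty e^{j(\tau-\sigma)}
\ell_j(\Gf(\sigma))\,d\sigma . \qedhere
\]
\end{proof}

\subsection{Variation of blowup time and phase}
Given $c\ge1$, put $\eta:=\frac1{3c}$. We take any $\delta>0$ with
$R=\frac{3\delta}{c}+\frac{\delta}{c^2}\le\min\{t_0,r_0,\eta^{1/\omega}\}$ and
set
\[
\varepsilon:=\eta^2(\delta/c)^{3/2},\qquad C:=\eta/\delta .
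\]
Let $T_0$ and $(f,g)$ be as in Theorem \ref{thm:main}. We write the blowup time
as $T=1+\xi(1-T_0)$ and let $(\xi,\theta)$ range over $[-\eta,\eta]^2$. Then
\begin{equation}\label{eq:ranges}
|T-1|\le\frac{\delta}{c^2},\qquad |\theta|<Cp\delta,\qquad
\frac\delta c\le s_0:=T-T_0\le R,\qquad s_0^{2\omega}\le\eta^2 .
\end{equation}
The initial datum for Eq.~\eqref{eq:Phi} is
\[
\Uf(\xi,\theta):=e^{-i\theta}
\big(s_0^af(s_0\,\cdot),\,s_0^{a+1}g(s_0\,\cdot)\big)-\Psi_* .
\]
It is a continuous $\Hc$-valued function of $(\xi,\theta)$, since dilations are
strongly continuous on Sobolev spaces. The rescaling sends $u^1_0[T_0]$ to
$\big(\kappa(1+\xi)^a,\,a\kappa(1+\xi)^{a+1}\big)$, and it sends
$(f,g)-u^1_0[T_0]$ to a pair of norm at most $s_0^{-3/2}\varepsilon\le\eta^2$.
By Taylor's formula,
\begin{equation}\label{eq:data}
\|\Uf(\xi,\theta)-a\kappa\xi\,\gf_1+\kappa\theta\,\gf_0\|\lesssim\eta^2 .
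\end{equation}

\begin{prop}\label{prop:exist}
If $c$ is large enough in terms of $p$, $q$, and $M$, then there are
$(\xi,\theta)\in[-\eta,\eta]^2$ and a mild solution
$\Phi\in C([0,\infty),\Hc)$ of Eq.~\eqref{eq:Phi} with
$\Phi(0)=\Uf(\xi,\theta)$ and $\|\Phi(\tau)\|\le e^{-\omega\tau}$ for all
$\tau\ge0$.
\end{prop}

\begin{proof}
Let $\X$ be the set of all $\Phi:[0,\infty)\to\Hc$ such that
\[
\|\Phi(\tau)\|\le\eta^{3/4}e^{-\omega\tau},\qquad
\|\Phi(\tau)-\Phi(\sigma)\|_\Ec\le|\tau-\sigma|
\qquad(\tau,\sigma\ge0).
\]
We view $\X$ as a subset of the Banach space of bounded continuous functions
from $[0,\infty)$ to $\Ec$. It is convex and contains $0$. Closed balls of
$\Hc$ are compact in $\Ec$ by Rellich's theorem, so $\X$ is compact by the
Arzel\`a--Ascoli theorem and the uniform decay.

For $(\Phi,\xi,\theta)\in\X\times[-\eta,\eta]^2$ we abbreviate
$\Uf=\Uf(\xi,\theta)$ and $\Gf(\tau)=\Gf_{T,\theta}(\tau,\Phi(\tau))$. By Lemma
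\ref{lem:T}, \eqref{eq:size}, and \eqref{eq:ranges}, $\Gf$ is measurable and
\begin{equation}\label{eq:G}
\|\Gf(\tau)\|\lesssim\eta^{3/2}e^{-2\omega\tau},\qquad
\|\Gf\|_\Y\lesssim\eta^{3/2} .
\end{equation}
We may therefore define
\[
\mathcal{M}(\Phi,\xi,\theta):=\Big(\Kf(\Uf,\Gf),\
\xi-\frac{b_1(\Uf,\Gf)}{a\kappa},\
\theta+\frac{b_0(\Uf,\Gf)}{\kappa}\Big).
\]

We claim that $\mathcal M$ maps $\X\times[-\eta,\eta]^2$ into itself. By
\eqref{eq:data}, \eqref{eq:G}, and Lemma \ref{lem:K},
\[
b_1=a\kappa\xi+O(\eta^{3/2}),\qquad b_0=-\kappa\theta+O(\eta^{3/2}),\qquad
\|\Kf(\tau)\|\lesssim\eta e^{-\omega\tau}.
\]
Since $\Lf_*:\Hc\to\Ec$ is bounded, \eqref{eq:integrated} also gives
$\|\Kf(\tau)-\Kf(\sigma)\|_\Ec\lesssim\eta|\tau-\sigma|$. The implicit
constants do not depend on $c$ or $\delta$, so the claim holds once $\eta$ is
small.

To see that $\mathcal M$ is continuous, let
$(\Phi_n,\xi_n,\theta_n)\to(\Phi,\xi,\theta)$. Then $\Uf_n\to\Uf$ in $\Hc$.
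Moreover, $\Gf_n\to\Gf$ in $L^1_{\mathrm{loc}}([0,\infty),\Ec)$: the estimate
\eqref{eq:lip}, which is uniform in $T$, allows us to replace
$(\Phi_n,\theta_n)$ by $(\Phi,\theta)$, and then Lemma \ref{lem:T} applies. As
$(\Gf_n)$ is bounded in the Hilbert space $\Y$, it converges weakly to $\Gf$ in
$\Y$. By Lemma \ref{lem:K}, the maps $b_j$ and $\Kf(\cdot,\cdot)(\tau)$ are
bounded and linear. Hence $b_j(\Uf_n,\Gf_n)\to b_j(\Uf,\Gf)$, and
$\Kf(\Uf_n,\Gf_n)(\tau)\to\Kf(\Uf,\Gf)(\tau)$ weakly in $\Hc$ for every $\tau$.
So $\Kf(\Uf,\Gf)$ is the only possible limit point of the sequence
$\Kf(\Uf_n,\Gf_n)$ in the compact set $\X$, and the sequence converges to it.

By Schauder's theorem, $\mathcal M$ has a fixed point. At this point
$b_0=b_1=0$, and therefore
\[
\Phi(\tau)=\Sf_*(\tau)\Uf(\xi,\theta)
+\int_0^\tau\Sf_*(\tau-\sigma)\Gf_{T,\theta}(\sigma,\Phi(\sigma))\,d\sigma .
\]
The right-hand side belongs to $C([0,\infty),\Hc)$, which completes the proof.
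\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Take $(\Phi,\xi,\theta)$ from Proposition \ref{prop:exist}. By
\eqref{eq:ranges}, $T$ and $\theta$ lie in the required intervals. By
Subsection \ref{sec:semigroup}, $\Psi=e^{i\theta}(\Psi_*+\Phi)$ defines through
\eqref{eq:sim} a solution $u$ of Eq.~\eqref{eq:main} with $u[T_0]=(f,g)$.
Undoing the scaling, we have with $s=T-t$
\begin{align*}
s^{a+k-\frac32}\|(u-u^T_\theta)(t,\cdot)\|_{\dot H^k(\B^3_s)}
&=\|\phi_1(\tau)\|_{\dot H^k(\B^3_1)},&&k=0,1,2,\\
s^{a+k-\frac32}\|\partial_t(u-u^T_\theta)(t,\cdot)\|_{\dot H^{k-1}(\B^3_s)}
&=\|\phi_2(\tau)\|_{\dot H^{k-1}(\B^3_1)},&&k=1,2.
\end{align*}
The right-hand sides are at most
$e^{-\omega\tau}=(s/s_0)^\omega\le(c/\delta)^\omega(T-t)^\omega$. Since the
spatial derivatives of $u^T_\theta$ vanish, the three estimates hold with
$C_0=2(c/\delta)^\omega$.

For uniqueness, let $\tilde\Psi$ correspond to any solution in
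$\Gamma^T_{T_0}$ with the same data, and fix $\tau_0>0$. Both $\Psi$ and
$\tilde\Psi$ are bounded in $\Hc$ on $[0,\tau_0]$, and $\Sf(\tau)$ is uniformly
bounded on $\Ec$ there. Definition \ref{def:sol} and \eqref{eq:lip} thus yield
a constant $C'$ such that
\[
\|\Psi(\tau)-\tilde\Psi(\tau)\|_\Ec
\le C'\int_0^\tau\|\Psi(\sigma)-\tilde\Psi(\sigma)\|_\Ec\,d\sigma,
\qquad 0\le\tau\le\tau_0 .
\]
Gronwall's inequality shows that $\tilde\Psi=\Psi$.
\end{proof}

\end{document}
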